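\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Spanning 3-discs via the universal cover]{Unknotting spanning 3-discs in the 5-disc\\ via the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short geometric proof of Powell's theorem that the trivial 2-link in $S^4$ has only one collection of spanning 3-discs, up to smooth isotopy rel.\ boundary in $D^5$. In place of the surgery exact sequence, the proof uses disc slides and an ordering of the free group.
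\end{abstract}
\maketitle

\section{Introduction}

We work in the smooth category. Let $U=U_1\sqcup\dots\sqcup U_m\subseteq S^4$ be the trivial link of $m\geq1$ 2-spheres. A \emph{spanning 3-disc collection} for $U$, or \emph{collection} for short, is a union $A=A_1\sqcup\dots\sqcup A_m$ of disjointly embedded 3-discs in $S^4$ with $\partial A_j=U_j$. We give a new proof of the following theorem of Powell~\cite{Po}.

\begin{thmx}\label{thm}
Any two spanning 3-disc collections for $U$ are smoothly isotopic rel.\ $U$ in $D^5$. Moreover, once their interiors have been pushed into $D^5$, they are related by an ambient isotopy of $D^5$ that fixes $S^4$ pointwise.
\end{thmx}

\begin{remark}
The case $m=1$ is due to Hartman~\cite{Ha}, who used the Lashof--Shaneson classification of diffeomorphisms of $S^1\times S^3$ up to pseudo-isotopy. Hughes--Kim--Miller~\cite{HKM} derived the same case from the Wall--Shaneson unknotting theorem. For general $m$, Powell shows that the two disc exteriors are diffeomorphic rel.\ boundary (compare~\cite{CH}). This takes the surgery exact sequence, the splitting theorems of Cappell and Shaneson, homotopy groups of $G/O$, the vanishing of the Whitehead group of a free group, and the $s$-cobordism theorem. We use none of these results, and we do not assume the case $m=1$.
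\end{remark}

The fifth dimension is needed: Budney--Gabai~\cite{BG} found spanning 3-discs that are knotted in $S^4$, and Kim--Nahm--Tatsuoka~\cite{KNT} and Niu~\cite{Ni} found Brunnian collections. Theorem~\ref{thm} has been applied in~\cite{ABKNP} to describe 3-manifolds in $S^5$ by tangle diagrams.

Here is the idea. A disc that is pushed in deeper than the others can slide past them. After finitely many slides, both collections lie, apart from a common collar, in a single 4-dimensional 1-handlebody $H\subseteq S^4$. Each disc can then be treated separately, in its own copy of $H\times\R$. There a large 4-ball in the universal cover of $H$ embeds as the graph of a multivalued function. This leaves the problem of unknotting one 3-disc of $D^4$ in $D^4\times\R$, which we do by pushing it across a 4-ball.

We use textbook differential topology, including Alexander's theorem on 2-spheres in $S^3$ and the disc theorem~\cite{Pa}. The latter says that any two orientation-preserving embeddings of $D^n$ in a closed, connected, oriented $n$-manifold are ambiently isotopic. Beyond that we need two classical facts.
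\begin{enumerate}
\item[(I)] \emph{Free groups are orderable} \cite[Chapter~3]{CR}. In particular, a free group $F$ has a subset $P$, closed under multiplication, with $F=P\sqcup\{1\}\sqcup P^{-1}$.
\item[(II)] \emph{Every homotopy 4-sphere embeds in $\R^5$.} Indeed, it bounds a compact contractible 5-manifold $W$ by~\cite{KM}, and $W\times[0,1]\cong D^6$ by the simply connected $h$-cobordism theorem \cite[\S9, Proposition~A]{Mi}. So it embeds in $\partial D^6=S^5$.
\end{enumerate}

\begin{remark}
Several ingredients are borrowed. Beginning with slides that correct the fundamental group follows Laudenbach--Po\'enaru~\cite{LP}, and our slides are analogues of the standard motions of a classical unlink~\cite{Go}. Lemma~\ref{lem:words} is a form of the generation theorem for basis-conjugating automorphisms~\cite{Hu,Mc}, proved by cancellation in the manner of Nielsen and Artin. That an ordering of $\pi_1(H)$ embeds the universal cover in $H\times\R$ is a theorem of Farrell~\cite{Fa}. The passage from knotted 3-discs to Schoenflies balls through a covering space appears in~\cite{BG}. Lemma~\ref{lem:ball} is a variant of the folklore fact, recorded in~\cite{Ha}, that every 3-sphere in $S^4$ bounds a 4-ball in $D^5$; our argument uses Mazur's observation that Schoenflies balls are invertible~\cite{Ma}. We prove what we need from all of these.
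\end{remark}

\section{Using slides to find a common 1-handlebody}\label{sec:slides}

Identify $D^5\sm\{0\}$ with $S^4\times[0,\infty)$, and call the second coordinate the \emph{depth}. A \emph{push-in} of a collection $A$ is the graph of a function $f\colon A\to[0,\infty)$ such that $f^{-1}(0)=U$ and $df\neq0$ along $U$. It is a neat submanifold: it meets $\partial D^5$ transversely, and exactly in its own boundary. Isotopies of neat submanifolds are always through neat submanifolds. The functions $f$ form a convex set, so all push-ins of $A$ are isotopic rel.\ $U$. Write $A\sim B$ if the push-ins of $A$ and $B$ are isotopic rel.\ $U$. This holds, for example, if $A$ and $B$ are isotopic rel.\ $U$ in $S^4$.

Every collection meets some tubular neighbourhood $U\times\C$ of $U$ in $U\times[0,\infty)$. Once orientations are matched, the framings of two such neighbourhoods differ by a map $U\to GL_2^+(\R)\simeq S^1$, which is null-homotopic. So fix one such neighbourhood. By uniqueness of tubular neighbourhoods, every collection is isotopic rel.\ $U$ in $S^4$ to one that coincides with $U\times[0,\infty)$ near $U\times D^2$. Call such a collection \emph{radial}, and put
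\[E:=S^4\sm(U\times\mathring D^2).\]

Fix $\lambda\colon[0,1]\to[0,1]$ with $\lambda^{-1}(0)=\{0\}$, $\lambda'(0)>0$, and $\lambda=1$ near $1$. The push-in of a radial collection $A$ \emph{with depths} $d_1,\dots,d_m>0$ is given by $f(u,r)=d_j\lambda(r)$ on $U_j\times[0,1]$ and $f=d_j$ on $A_j\cap E$.

\begin{proposition}\label{prop:slides}
Let $A$ and $B$ be radial collections. There exist a radial collection $B'\sim B$ and a 4-dimensional 1-handlebody $H\subseteq E$ that contains both $A\cap E$ and $B'\cap E$ as neat submanifolds.
\end{proposition}

The proof takes two lemmas. Choose a basepoint $*$ in the interior of $E$. From now on all collections in this section avoid $*$. Let $\mu_j$ be a meridian $\{u_j\}\times S^1\subseteq\partial E$ of $U_j$, based at $p_j=(u_j,-1)$.

Cutting $E$ along a radial collection $B$ gives the complement in $S^4$ of $m$ disjoint 4-balls, namely regular neighbourhoods of the $B_j$. This is simply connected. Hence $E\sm B$ contains a path $\beta_j$ from $*$ to $p_j$, unique up to homotopy rel.\ endpoints. By van Kampen's theorem, the loops
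\[y_j:=\beta_j\mu_j\beta_j^{-1}\]
form a free basis of $\pi_1(E,*)$. We call the $\beta_j$ the \emph{arcs} of $B$. We take them to be embedded, disjoint except at $*$, and meeting $\partial E$ only at the $p_j$, transversely.

\begin{lemma}\label{lem:move}
For all $i,j$ and $\eps=\pm1$, there is a radial collection $B'\sim B$ whose arcs, up to homotopy in $E$, are those of $B$ with $\beta_j$ replaced by $y_i^\eps\beta_j$.
\end{lemma}

\begin{proof}
Suppose $i=j$. Rotate a neighbourhood of $U_j\times D^2$ through a full turn in the $\C$ factor, damping the rotation out just beyond that neighbourhood. This is an isotopy of $S^4$ rel.\ $U$. It takes $B$ to a radial collection and, for the appropriate direction of rotation, it takes $\beta_j$ to $\beta_j\mu_j^\eps\simeq y_j^\eps\beta_j$. The other arcs do not move.

Suppose $i\neq j$. Let $N$ be a thin 4-ball neighbourhood of $B_j\cup(U_j\times D^2)$, so that $\beta_j$ crosses $\partial N$ once, and the other discs and arcs miss $N$. Join $B_i$ to $\partial N$ by a thin solid tube $T\cong D^3\times[0,1]$ in the interior of $E$ that is otherwise disjoint from $B$, $N$ and the arcs. Push $B_i$ across the 4-ball $T\cup N$. The resulting disc $B_i'$ is $B_i$ tubed to $\partial N$, so replacing $B_i$ by $B_i'$ gives a radial collection $B'$. To see that $B'\sim B$, use push-ins in which $d_i$ exceeds all the other depths. The isotopy from $B_i$ to $B'_i$ is supported away from $U_i\times D^2$, so we can perform it at depth $d_i$, which the other discs do not reach.

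The arcs $\beta_k$ with $k\neq j$ miss $B'$. The path $y_i^\eps\beta_j$ crosses $B'$ exactly twice, both times in $B_i'$: once on $\mu_i$, and once on entering $N$. We may let $T$ leave $B_i$ on either side, and changing the side changes the sign of the second crossing. Choose the side that makes the two signs opposite. Then the subpath between the crossings begins and ends on the same side of $B_i'$. Since $E$ cut along $B'$ is simply connected, this subpath can be homotoped into $B_i'\cap E$, and then off it on the other side. Thus $y_i^\eps\beta_j$ is homotopic to a path in $E\sm B'$.
\end{proof}

\begin{lemma}\label{lem:words}
Let $F$ be the free group on $x_1,\dots,x_m$, with word length $|\cdot|$. Suppose that the elements $y_j=w_jx_jw_j^{-1}$ generate $F$, and that $|y_i^{\pm1}w_j|\geq|w_j|$ for all $i,j$. Then $w_j=1$ for every $j$.
\end{lemma}

\begin{proof}
Write the $w_j$ as reduced words. First, $w_j$ does not end in $x_j^\eps$ for $\eps=\pm1$, since otherwise $y_j^{-\eps}w_j=w_jx_j^{-\eps}$ would be shorter than $w_j$.

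Next, the reduced form of $w_i^{-1}w_j$ does not begin with $x_i^\eps$. If it did, all of $w_i^{-1}$ would have cancelled, because $w_i^{-1}$ does not begin with that letter. Then $w_j=w_ix_i^\eps v$ without cancellation, and $y_i^{-\eps}w_j=w_iv$ would be shorter than $w_j$. Taking inverses, the reduced form of $w_i^{-1}w_j$ does not end in $x_j^{\pm1}$ either.

Now write $x_k=y_{i_1}^{n_1}\cdots y_{i_r}^{n_r}$, with nonzero exponents and consecutive indices distinct. That is,
\[x_k=w_{i_1}\,x_{i_1}^{n_1}\,(w_{i_1}^{-1}w_{i_2})\,x_{i_2}^{n_2}\cdots(w_{i_{r-1}}^{-1}w_{i_r})\,x_{i_r}^{n_r}\,w_{i_r}^{-1}.\]
By the previous two paragraphs, once each bracket is reduced the whole word is reduced. It has length one, so $r=1$, $i_1=k$ and $w_k=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slides}]
Let $\alpha_j$ be the arcs of $A$, and let $x_j=\alpha_j\mu_j\alpha_j^{-1}$ be the corresponding basis of $\pi_1(E,*)$. For a radial collection $B'\sim B$ with arcs $\beta_j$, put $w_j=\beta_j\alpha_j^{-1}\in\pi_1(E,*)$, so that the basis given by $B'$ is $y_j=w_jx_jw_j^{-1}$. Choose $B'$ to minimise $\sum_j|w_j|$. By Lemmas~\ref{lem:move} and~\ref{lem:words} every $w_j$ is trivial, so $\beta_j$ is homotopic to $\alpha_j$ in $E$.

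We may assume that $\alpha_j$ and $\beta_j$ agree near their endpoints. A generic homotopy of a family of arcs in a 4-manifold is an isotopy. Hence an ambient isotopy supported in the interior of $E$ carries every $\beta_j$ to $\alpha_j$. After we apply it to $B'$, the tree $\tau=\bigcup_j\alpha_j$ misses both $A$ and $B'$.

Let $H$ be the complement in $E$ of a thin open regular neighbourhood of $\tau$. Cutting $H$ along $A$ gives the complement in $S^4$ of $m$ disjoint 4-balls joined by a thickened tree. Their union is a 4-ball, so its complement is a 4-ball by the disc theorem. Regluing along the $m$ 3-discs $A_j\cap E$ exhibits $H$ as a 4-ball with $m$ 1-handles attached.
\end{proof}

\section{Using the universal cover to compare 3-discs in a 1-handlebody}

\begin{proposition}\label{prop:cover}
Let $a$ and $b$ be neat 3-discs in a 4-dimensional 1-handlebody $H$ that coincide near their common boundary. Then $a\times\{0\}$ and $b\times\{0\}$ are isotopic in $H\times\R$, by an isotopy that is stationary near their boundary.
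\end{proposition}

We begin with the case of no 1-handles.

\begin{lemma}\label{lem:ball}
Proposition~\ref{prop:cover} holds for $H=D^4$.
\end{lemma}

\begin{proof}
Identify $D^4$ with $D^4\times\{0\}$. By Alexander's theorem, $\partial a$ bounds a 3-disc $c\subseteq\partial D^4$. The disc $a$ cuts $D^4$ into two pieces. Let $\Delta$ be the piece bounded by the 3-sphere $a\cup c$. We do not know that $\Delta$ is a standard 4-ball, so we modify its interior in $D^4\times\R$ to make it one.

Ignore the corner along $\partial c$ for the moment. View $\Delta\subseteq D^4$ in $S^4$, and let $\Delta'$ be the closure of its complement, both oriented by $S^4$. By van Kampen and Mayer--Vietoris, $\Delta'$ is contractible, so capping it off with a 4-ball gives a homotopy sphere $\Sigma$. Deleting from $S^4$ a small open ball centred on $\partial\Delta$ leaves copies of $\Delta$ and $\Delta'$ glued along a 3-disc. Hence
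\[\Delta\mathbin{\#}\Sigma\;\cong\;\Delta\mathbin{\natural}\Delta'\;\cong\;D^4.\]
By (II), we can embed $\Sigma$ in $\mathring D^4\times(0,\infty)\cong\R^5$ and tube it to the interior of $\Delta$. Reflect the embedding first if necessary, so that the tube respects orientations. The result is a standard 4-ball $\Delta_a\subseteq D^4\times\R$ with boundary $a\cup c$. It agrees with $\Delta$ near its boundary and meets $\partial D^4\times\R$ only in $c$. Construct $\Delta_b$ from $b$ and the same disc $c$. Since $a$ and $b$ coincide near $\partial c$, the balls $\Delta_a$ and $\Delta_b$ coincide near $c$.

Now restore the corner, and consider the half-ball
\[L=\{(x,s)\in D^3\times\R \mid 0\leq s\leq1-|x|^2\}.\]
By the disc theorem in $S^3$ and uniqueness of collars, there are diffeomorphisms $\psi_a\colon L\to\Delta_a$ and $\psi_b\colon L\to\Delta_b$ that take the flat face $\{s=0\}$ to $c$ and agree on a neighbourhood $V$ of that face. They take the curved face to $a$ and $b$ respectively. Push the curved face vertically down into $V$, keeping it stationary near its boundary and keeping its interior off the flat face. The images of this isotopy under $\psi_a$ and $\psi_b$ carry $a$ and $b$ to the same disc.
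\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Let $p\colon\wt H\to H$ be the universal cover. Its deck group $F$ is free. Lift $a$ and $b$ to discs $\wt a$ and $\wt b$ that coincide near their boundary. The 0- and 1-handles of $\wt H$ are arranged in a tree, so a large enough finite connected union of them is a 4-ball $Q$ containing a neighbourhood of $\wt a\cup\wt b$.

Take $P\subseteq F$ as in (I), and a compactly supported function $\phi\colon\wt H\to[0,1]$ that equals $1$ on $Q$. Define a smooth function on $\wt H$ by the locally finite sum
\[h(x)=\sum_{g\in P}\phi(gx).\]
Two distinct points of $Q$ with the same image in $H$ can be written, in one order or the other, as $x$ and $kx$ with $k\in P$. Since $Pk\subseteq P\sm\{k\}$, we have
\begin{equation}\label{eq:gap}
h(x)-h(kx)=\sum_{g\in P\sm Pk}\phi(gx)\;\geq\;\phi(kx)=1.
\end{equation}
As $p$ embeds $\wt a$, we may subtract from $h$ a function pulled back from $H$ so that $h$ vanishes on $\wt a$. This does not change the differences~\eqref{eq:gap}. Therefore the codimension zero immersion
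\[e\colon Q\times(-\tfrac12,\tfrac12)\to H\times\R,\qquad e(x,s)=\big(p(x),\,h(x)+s\big)\]
is injective.

Lemma~\ref{lem:ball} gives an isotopy from $\wt a\times\{0\}$ to $\wt b\times\{0\}$ in $Q\times(-\frac12,\frac12)$, stationary near the boundary. Its image under $e$ is an isotopy from $a\times\{0\}$ to $e(\wt b\times\{0\})$. The latter disc is the graph of a function $b\to\R$ that vanishes near $\partial b$. Scaling this function to zero moves it to $b\times\{0\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}

Let $A$ and $B$ be collections. By Section~\ref{sec:slides}, we may assume that they are radial, and that the discs $a_j=A_j\cap E$ and $b_j=B_j\cap E$ are all neatly embedded in one 1-handlebody $H\subseteq E$. Since the collections are radial, $a_j$ and $b_j$ coincide near their boundary.

Push in both collections with depths $d_j=j$, and consider the pairwise disjoint slabs
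\[H\times(j-\tfrac12,\,j+\tfrac12)\subseteq D^5,\qquad j=1,\dots,m.\]
Outside the slabs the two push-ins coincide. They meet the $j$th slab in $a_j\times\{j\}$ and $b_j\times\{j\}$ respectively. Apply Proposition~\ref{prop:cover} in each slab. The resulting isotopies are stationary near the boundaries of these discs, so together they give an isotopy rel.\ $U$ between the two push-ins. By isotopy extension, it is induced by an ambient isotopy of $D^5$ that fixes $S^4$. Finally, scaling the depth shows that each collection is isotopic rel.\ $U$ in $D^5$ to its push-in. \qed

\begin{remark}
Fact (II) is the only input from high-dimensional topology. It was used once, in Lemma~\ref{lem:ball}, and only to avoid the smooth 4-dimensional Schoenflies problem. If the piece $\Delta$ there is a standard ball, one can take $\Delta_a=\Delta$.
\end{remark}

\begin{thebibliography}{ABKNP}

\bibitem[ABKNP]{ABKNP} R.~Aranda, S.~Blackwell, G.~Kim, P.~Naylor, and P.~Pongtanapaisan, \emph{Bridge position of 3-manifolds embedded in the 5-sphere}, arXiv:2604.12182.

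\bibitem[BG]{BG} R.~Budney and D.~Gabai, \emph{Knotted 3-balls in $S^4$}, arXiv:1912.09029.

\bibitem[CH]{CH} A.~Cavicchioli and F.~Hegenbarth, \emph{On the determination of PL manifolds by handles of lower dimension}, Topology Appl. \textbf{53} (1993), 111--118.

\bibitem[CR]{CR} A.~Clay and D.~Rolfsen, \emph{Ordered groups and topology}, Graduate Studies in Mathematics, vol.~176, Amer. Math. Soc., 2016.

\bibitem[Fa]{Fa} F.~T.~Farrell, \emph{Right-orderable deck transformation groups}, Rocky Mountain J. Math. \textbf{6} (1976), 441--447.

\bibitem[Go]{Go} D.~L.~Goldsmith, \emph{The theory of motion groups}, Michigan Math. J. \textbf{28} (1981), 3--17.

\bibitem[Ha]{Ha} D.~Hartman, \emph{Unknotting 3-balls in the 5-ball}, arXiv:2206.11243.

\bibitem[HKM]{HKM} M.~Hughes, S.~Kim, and M.~Miller, \emph{Knotted handlebodies in the 4-sphere and 5-ball}, arXiv:2111.13255.

\bibitem[Hu]{Hu} S.~P.~Humphries, \emph{On weakly distinguished bases and free generating sets of free groups}, Quart. J. Math. Oxford (2) \textbf{36} (1985), 215--219.

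\bibitem[KM]{KM} M.~A.~Kervaire and J.~W.~Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem[KNT]{KNT} S.~Kim, G.~Nahm, and A.~Tatsuoka, \emph{Brunnian links of 3-balls in the 4-sphere}, arXiv:2603.06554.

\bibitem[LP]{LP} F.~Laudenbach and V.~Po\'enaru, \emph{A note on 4-dimensional handlebodies}, Bull. Soc. Math. France \textbf{100} (1972), 337--344.

\bibitem[Ma]{Ma} B.~Mazur, \emph{On embeddings of spheres}, Bull. Amer. Math. Soc. \textbf{65} (1959), 59--65.

\bibitem[Mc]{Mc} J.~McCool, \emph{On basis-conjugating automorphisms of free groups}, Canad. J. Math. \textbf{38} (1986), 1525--1529.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem[Ni]{Ni} W.~Niu, \emph{Brunnian spanning 3-disks for the 2-unlink in the 4-sphere}, arXiv:2603.05063.

\bibitem[Pa]{Pa} R.~S.~Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{11} (1960), 274--277.

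\bibitem[Po]{Po} M.~Powell, \emph{Spanning 3-discs in the 4-sphere pushed into the 5-disc}, arXiv:2512.05952.

\end{thebibliography}
\end{document}
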